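\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\deq}{\mathrel{\mathop:}=}
\newcommand{\Fm}{\mathbf{Fm}}
\newcommand{\lgc}[1]{\mathsf{#1}_{\to}}
\newcommand{\Max}{\mathcal{M}}

\title[Pure entailment in one variable]{The one-variable fragment of pure entailment is finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the implicational fragment $\lgc{E}$ of the logic of entailment has only finitely many pairwise non-equivalent formulas in one variable. Meyer asked for their number in 1970, and it has not been known whether it is finite. Our proof is algebraic, and rests on an analysis of subdirectly irreducible quotients of the free algebra. We also show that the number exceeds $2^{127}$, and that Diego's local finiteness theorem remains true when weakening is replaced by mingle.
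\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The logic $\mathsf{E}$ of \emph{entailment} and its neighbours, $\mathsf{R}$ of relevant implication and $\mathsf{T}$ of ticket entailment, are the principal systems of Anderson and Belnap~\cite{AB75}. In 1970 Meyer~\cite{Mey70} showed that the implicational fragment $\lgc{R}$ has exactly six non-equivalent formulas in one variable, and asked for the corresponding number for $\lgc{E}$. Finiteness has since been decided for logics on either side of $\lgc{E}$ in the chain
$$
\lgc{T}\subseteq\lgc{E}\subseteq\lgc{S3}\subseteq\lgc{S4},
$$
where the last two are logics of strict implication. Byrd~\cite{Byr76} found nine formulas for $\lgc{S4}$. Kowalski and Slaney~\cite{KS08}, in the work closest to ours, proved that there are finitely many for $\lgc{S3}$, and recorded finiteness for $\lgc{E}$ and for $\lgc{T}$ as open. Slaney and Walker~\cite{SW14} then showed that there are infinitely many for $\lgc{T}$. This left the case Meyer began with.

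The model for finiteness results of this kind is the theorem of Diego~\cite{Die66} that finitely generated Hilbert algebras are finite; see also Urquhart~\cite{Urq74}. It was extended to implicative semilattices with a nucleus by Bezhanishvili et al.~\cite{BBCGGJ21}. These results concern logics with weakening and permutation. In $\lgc{E}$ the first is absent and the second is restricted.

\subsection{Outline of the article}
Our main result combines Theorems~\ref{thm:main} and~\ref{thm:lower}.

\begin{theorem}\label{thm:intro}
Up to provable equivalence, $\lgc{E}$ has finitely many formulas in one variable. Their number is greater than $2^{127}$.
\end{theorem}

Finiteness passes to extensions, so this includes the theorem on $\lgc{S3}$. It does not extend to two variables, for which already $\lgc{S4}$ has infinitely many formulas~\cite{KS08}. We do not determine the exact number, and our proof gives no explicit upper bound.

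If the free algebra were infinite, it would have an infinite quotient all of whose proper quotients by filters are finite. We study such quotients in Section~\ref{sec:critical}. The main tool describes a formula $c_1\to\dots\to c_k\to d$ by means of the filters maximal with respect to omitting $d$. For Hilbert algebras this technique belongs to the line of~\cite{Die66,Urq74}, and in the form closest to ours it gives the representation of free algebras in Kowalski and S{\l}omczy\'nska~\cite[Sections~5 and~6]{KS26}. We show that it works without weakening, and deduce that finitely many \emph{idempotent} final consequents cannot account for infinitely many formulas.

In Section~\ref{sec:one} we turn to a single variable $p$. There, finitely many final consequents suffice, and all of them are idempotent except possibly $f=(p\to p)\to p$. This reduces the problem to the formulas $a$ for which $a\to a$ entails $f$, and these are classified in Section~\ref{sec:main}. Section~\ref{sec:appl} contains the lower bound and the extension of Diego's theorem.

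\section{Preliminaries}\label{sec:prelim}

Let $\Fm$ be the algebra of implicational formulas over a finite nonempty set $X$ of variables. Arrows associate to the right. A formula is \emph{strict} if it is not a variable, and $S$ is the set of strict formulas. The logic $\lgc{E}$ (see~\cite{AB75}) is axiomatised by modus ponens and the schemes
\begin{enumerate}[label={(E\arabic*)}]
\item $a\to a$,
\item $(a\to b)\to(b\to c)\to a\to c$,
\item $(a\to a\to b)\to a\to b$,
\item $(a\to c\to b)\to c\to a\to b$, for strict $c$.
\end{enumerate}
From (E2) and (E4) we get
\begin{enumerate}[label={(E\arabic*)}]
\setcounter{enumi}{4}
\item $(b\to c)\to(a\to b)\to a\to c$.
\end{enumerate}

A \emph{list} is a finite, possibly empty, sequence of strict formulas. We denote lists by $\Gamma,\Delta,\Theta$ and concatenation by a comma, and we write $\Gamma\subseteq B$ if all members of $\Gamma$ are in $B$. For $\Gamma=(c_1,\dots,c_k)$ we let $\Gamma\to a$ stand for $c_1\to\dots\to c_k\to a$, which is $a$ if $k=0$.

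A \emph{filter} is a set $F\subseteq S$ which contains all theorems of $\lgc{E}$ in $\Fm$, and contains every strict $b$ such that $a,a\to b\in F$ for some $a$. The filter generated by $F$ and the members of $\Gamma$ is $F[\Gamma]$. We write $a\leq_F b$ if $a\to b\in F$, and $a\equiv_F b$ if $a\leq_F b$ and $b\leq_F a$. For strict $c$ we write $\Gamma\leq_F c$ if $\Gamma\to c\in F$. We also say that these relations hold \emph{modulo $F$}, and omit the subscript when the filter is fixed.

\begin{lemma}\label{lem:basic}
The following hold modulo any filter $F$, for all formulas $a,b$ and all strict $c$.
\begin{enumerate}
\item The relation $\leq$ is a preorder, and $\to$ is antitone in the first argument and monotone in the second.
\item Up to $\equiv$, the formula $\Gamma\to a$ does not depend on the order of\/ $\Gamma$. Moreover, $b\to\Gamma\to a\leq\Gamma\to b\to a$.
\item If\/ $\Gamma\leq c$, then $c\to a\leq\Gamma\to a$. In particular, $c\to a\leq a$ if $c\in F$.
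\item $b\to c\to a\leq(b\to c)\to b\to a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from (E1), (E2) and (E5), and (2) from (E4). By (E1) and (E4), $c\to(c\to a)\to a$ is a theorem, which gives the particular case of (3). By (E5) we have $c\to a\leq(\Gamma\to c)\to\Gamma\to a$, so the general case follows by applying the particular one to $\Gamma\to c\in F$. For (4), use (E4), (E5) and (E3):
\[
b\to c\to a\leq c\to b\to a\leq(b\to c)\to b\to b\to a\leq(b\to c)\to b\to a.\qedhere
\]
\end{proof}

Thus $\equiv_F$ is a congruence, and we write $\Fm/F$ for the quotient. Statements $\Gamma\leq c$ can be handled as sequents. We may permute the left side, contract repetitions, and use \emph{cut}: from $\Gamma\leq b$ and $\Delta,b\leq c$ infer $\Delta,\Gamma\leq c$. Members of $F$ may be deleted from the left side, but in general they may not be added. The next lemma, a form of the usual relevant deduction theorem, will be our substitute for weakening.

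\begin{lemma}[Absorption]\label{lem:absorb}
If\/ $\Gamma\leq c$ modulo $F[\Gamma]$, then $\Gamma\leq c$ modulo $F$.
\end{lemma}

\begin{proof}
For a filter $G$ and a strict $b$, the set $G\cup\{a\in S: b\leq_G a\}$ is a filter by cut and contraction, so it equals $G[b]$. Suppose $b$ occurs in $\Gamma$ and $\Gamma\leq_{G[b]}c$. Then $\Gamma\leq_G c$ or $b,\Gamma\leq_G c$, and the latter contracts to the former. So the generators of $F[\Gamma]$ over $F$ can be removed one at a time.
\end{proof}

Put $1_a\deq a\to a$. A strict formula $e$ is \emph{idempotent} modulo $F$ if $e,e\leq e$, that is, if $e\leq 1_e$.

\begin{lemma}\label{lem:idem}
The following hold modulo any filter $F$, for all formulas $a,b$, strict $c$, and idempotent $e$.
\begin{enumerate}
\item $1_a$ is idempotent, and $1_b\leq 1_a$ if $b$ is a subformula of $a$.
\item If $c\in F$, then $1_c\leq c$.
\item $a\to e$ is idempotent.
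\item $e\to e\to a\equiv e\to a$ and $c\to c\to e\equiv c\to e$.
\item If\/ $\Gamma\subseteq F$ and $\Gamma\to e\in F$, then $\Gamma\to e\equiv e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Idempotence of $1_a$ and the inequality $1_a\leq 1_{a\to b}$ are instances of (E2), and $1_b\leq 1_{a\to b}$ is an instance of (E5). This gives (1). Item (2) follows from Lemma~\ref{lem:basic}(3). For (3), we have $a\to e\leq a\to e\to e\leq 1_{a\to e}$ by Lemma~\ref{lem:basic}(4).

In (4) the inequalities from left to right are (E3). The first converse follows from Lemma~\ref{lem:basic}(3). For the second, cut two copies of $(c\to e),c\leq e$ with $e,e\leq e$, and contract $c\to e$. Finally, under the assumptions of (5) we have $\Gamma\to e\leq e\leq 1_e\leq 1_{\Gamma\to e}\leq\Gamma\to e$.
\end{proof}

Once a filter is fixed, the sets of strict formulas we define are understood to be closed under $\equiv$ within $S$. Their size, and in particular the word \emph{finite}, refers to the number of equivalence classes.

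\section{Critical filters}\label{sec:critical}

We begin with the analogue of passing to a just infinite quotient of a finitely generated group.

\begin{defn}
A filter $F$ is \emph{critical} if\/ $\Fm/F$ is infinite, but $\Fm/G$ is finite for every filter $G\supsetneq F$. For $d\in S\smallsetminus F$, let $\Max_F(d)$ be the set of filters maximal among those that contain $F$ and omit $d$. We call $F$ \emph{narrow} if all the sets $\Max_F(d)$ are finite.
\end{defn}

\begin{lemma}\label{lem:zorn}
Every filter with an infinite quotient is contained in a critical filter. For each $k$, only finitely many filters $G$ satisfy $|\Fm/G|\leq k$.
\end{lemma}

\begin{proof}
Suppose the union of a nonempty chain of filters has a finite quotient, with representatives $r_1,\dots,r_m$. Finitely many formulas witness that each variable and each $r_i\to r_j$ is equivalent to a representative. They all lie in one member of the chain, which then has a finite quotient too. So the first claim follows by Zorn's lemma.

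For the second, the finitely generated algebra $\Fm$ has only finitely many congruences of index at most $k$, and $G$ is the intersection of $S$ with a union of classes of $\equiv_G$.
\end{proof}

Hence, to prove that $F$ is narrow it is enough to bound, for each $d$, the size of $\Fm/G$ for $G\in\Max_F(d)$. Such a $G$ has a least proper extension, namely $G[d]$, so the quotient is subdirectly irreducible relative to filters. The next lemma compares it with $\Fm/G[d]$.

\begin{lemma}\label{lem:si}
Let $G$ be a filter maximal among those omitting $d\in S$, and let $n=|\Fm/G[d]|$ be finite. Working modulo $G$, put
$$
A\deq(S\smallsetminus G)\cup\{c\to b: c\in S\smallsetminus G,\ b\in S\}.
$$
Then $A$ has at most $2n$ elements. If $y$ is strict and $\Gamma\to y\notin A$, then $\Gamma\subseteq G$ and $\Gamma\to y\in G$. If in addition $y$ is idempotent, then $\Gamma\to y\equiv y$.
\end{lemma}

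\begin{proof}
By maximality, $G[d]\subseteq G[c]$ for every $c\in S\smallsetminus G$. Let $a,a'$ be strict and equivalent modulo $G[d]$. If $a\notin G$, then $a\leq a'$ modulo $G[a]$, hence modulo $G$ by absorption. If $a'\equiv_G c\to b$ with $b,c$ strict and $c\notin G$, then $a,c\leq b$ modulo $G[c]$, hence modulo $G$, and again $a\leq_G a'$. By symmetry, each of the two sets making up $A$ has at most $n$ elements. The other claims follow from the definition of $A$ and Lemmas~\ref{lem:basic}(2) and~\ref{lem:idem}(5).
\end{proof}

For the rest of this section we work modulo a narrow critical filter $F$. For $y\in S$ and $d\in S\smallsetminus F$ define
\begin{align*}
H_y&\deq\{\Gamma\to y:\Gamma\text{ a list}\},\\
N_y&\deq\{a\in S: 1_a\leq y\},\\
C_d&\deq\{\Gamma\to b: b\in S,\ d\in F[\Gamma,\Gamma\to b]\}.
\end{align*}
Note that $H_d\subseteq C_d$, and that $N_y$ is closed under taking strict subformulas.

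\begin{lemma}\label{lem:trace}
Let $d\in S\smallsetminus F$.
\begin{enumerate}
\item The set $C_d$ is finite.
\item If $d=q\to y$ with $q\in X$ and $y\in S$, then $\{q\to\Gamma\to y:\Gamma\text{ a list}\}$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $\{G\in\Max_F(d):\Gamma\subseteq G\}$ the \emph{trace} of $\Gamma$. There are finitely many traces, and finitely many classes modulo $F[d]$. By Zorn's lemma, for strict $a$ we have $d\notin F[a,\Gamma]$ if and only if $a$ lies in some member of the trace of $\Gamma$. So, for lists $\Gamma,\Gamma'$ with the same trace,
\begin{equation}\label{eq:trace}
d\in F[a,\Gamma]\iff d\in F[a,\Gamma'].
\end{equation}

For (1), let $a=\Gamma\to b$ and $a'=\Gamma'\to b'$ be as in the definition of $C_d$. Suppose that $\Gamma,\Gamma'$ have the same trace and that $a\equiv a'$ modulo $F[d]$. By~\eqref{eq:trace} we have $F[d]\subseteq F[a,\Gamma']$, so $a,\Gamma'\leq b'$ modulo $F[a,\Gamma']$. By absorption $a\leq a'$, and by symmetry $a\equiv a'$.

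For (2), let $a=q\to\Gamma\to y$ and $a'=q\to\Gamma'\to y$. Suppose that $\Gamma,\Gamma'$ have the same trace and that $\Gamma\to y\equiv\Gamma'\to y$ modulo $F[d]$. Since $a\leq\Gamma\to d$, we have $d\in F[a,\Gamma]$, and so $d\in F[a,\Gamma']$. Therefore $(\Gamma\to y),\Gamma'\leq y$ holds modulo $F[a,\Gamma']$, and by absorption modulo $F[a]$. By monotonicity $a\leq a'$ modulo $F[a]$. A second absorption gives $a\leq a'$, and by symmetry $a\equiv a'$.
\end{proof}

\begin{lemma}\label{lem:NtoH}
If $N_y$ is finite, then so is $\{\Gamma\to y:\Gamma\not\subseteq N_y\}$.
\end{lemma}

\begin{proof}
Let $B$ consist of the formulas $b_1\to b_2$ outside $N_y$ with $b_1,b_2\in N_y\cup X$. This set is finite, and $1_b\to y\notin F$ for each $b\in B$. Suppose $\Gamma$ has a member $c\notin N_y$. A shortest strict subformula $b$ of $c$ outside $N_y$ belongs to $B$. Modulo $F[\Gamma,\Gamma\to y]$ we have $1_b\leq 1_c\leq c\leq y$, where the last inequality comes from deleting the other members of $\Gamma$ in $\Gamma\leq y$. Hence $\Gamma\to y\in C_{1_b\to y}$, and Lemma~\ref{lem:trace}(1) applies.
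\end{proof}

\begin{theorem}\label{thm:heads}
Let $F$ be a narrow critical filter, and let $Y$ be a finite set of idempotents. Then $S\smallsetminus\bigcup_{y\in Y}H_y$ is infinite.
\end{theorem}

\begin{proof}
Suppose that this set, call it $K$, is finite. By Lemma~\ref{lem:idem}(3), all strict formulas outside $K$ are idempotent. Since $S$ is infinite, $H_y$ is infinite for some $y\in Y$. Choose such a $y$ minimal with respect to $\leq$. We claim that $N_y$ is finite.

All but finitely many $a\in N_y$ have the form $\Gamma\to y'$ with $y'\in Y$ and $H_{y'}$ infinite. For these we have $y'\leq 1_{y'}\leq 1_a\leq y$. By minimality $y'\equiv 1_a\equiv y$, and so $a\equiv\Gamma\to y$. There are two cases.

Suppose $c\leq y$ for every member $c$ of $\Gamma$. If $\Gamma$ is empty, then $a\equiv y$. If not, then $\Gamma\leq y$ because $y$ is idempotent. So $a$ is an idempotent member of $F$, and again $a\equiv 1_a\equiv y$.

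Suppose $c\not\leq y$ for some member $c$ of $\Gamma$. As $1_c\leq 1_a\leq y$, the formula $c$ is not idempotent, so $c\in K$. Moreover $c\to y\in F[\Gamma,\Gamma\to y]$, so $a\in C_{c\to y}$. By Lemma~\ref{lem:trace}(1) there are only finitely many such $a$. This proves the claim.

By Lemma~\ref{lem:idem}(4), repetitions in $\Gamma$ do not affect $\Gamma\to y$, so $\{\Gamma\to y:\Gamma\subseteq N_y\}$ is finite. Together with Lemma~\ref{lem:NtoH} this makes $H_y$ finite, contrary to the choice of $y$.
\end{proof}

\section{Formulas in one variable}\label{sec:one}

In this section and the next, $X=\{p\}$. We put
$$
t\deq p\to p,\qquad f\deq t\to p,\qquad g(a)\deq p\to a,\qquad\neg\Gamma\deq\Gamma\to f.
$$
The symbol $\neg$ is only an abbreviation. Applied to the empty list it gives $f$.

Since $t\leq 1_c$ for every $c$, we have $t\to c\equiv c$ for strict $c$. Consequently, $c\in F$ if and only if $t\leq_F c$. Also $f\leq p$, and for strict $c$ we have $c\to f\equiv t\to c\to p\equiv c\to p$. Every strict formula therefore has one of two forms: $\Gamma\to g(a)$, or $\Gamma\to p$ with $\Gamma$ nonempty, the latter being equivalent to $\neg\Gamma$. We will often use the laws
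\begin{equation}\label{eq:dn}
\Gamma\leq\neg\neg\Gamma,\qquad\neg(\Delta,\neg\neg\Gamma)\equiv\neg(\Delta,\Gamma).
\end{equation}
The first restates $\neg\Gamma,\Gamma\leq f$. It gives $\neg\Gamma\leq\neg\neg\neg\Gamma$ as an instance and the converse by Lemma~\ref{lem:basic}(3), and the second law follows.

\subsection{Normal forms}
The next two lemmas hold modulo an arbitrary filter $F$.

\begin{lemma}\label{lem:dich}
All formulas $g(a)$ are idempotent, and so is $\neg\neg\Theta$ for every list $\Theta$ of idempotents. Every strict formula is idempotent or equivalent to $\neg\Theta$ for such a list.
\end{lemma}

\begin{proof}
Let $e=\neg\neg\Theta$. By~\eqref{eq:dn} and Lemma~\ref{lem:idem}(4) we have $\neg(e,e)\equiv\neg(\Theta,\Theta)\equiv\neg\Theta$. Hence $e,e,\neg\Theta\leq f$, that is, $e,e\leq e$.

Next, let $\Gamma$ be any list. Cutting $\neg\Gamma,\Gamma\leq f$ with $(f\to\neg\Gamma),f,\Gamma\leq f$ and contracting, we get $f\to\neg\Gamma\leq 1_{\neg\Gamma}$. Thus
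$$
g(\neg\Gamma)\leq f\to\neg\Gamma\leq 1_{\neg\Gamma}\leq 1_{g(\neg\Gamma)},
$$
so $g(\neg\Gamma)$ is idempotent.

We prove the last claim by induction on $a_1\to a_2$. If $a_1=p$, then $a_2$ is $p$, or idempotent, or equivalent to some $\neg\Theta$. In each case $g(a_2)$ is idempotent, which also gives the first claim. Let $a_1$ be strict, and replace $a_2$ by $f$ if $a_2=p$. If $a_2$ is idempotent, so is $a_1\to a_2$. Otherwise $a_2\equiv\neg\Theta$. Then either $a_1$ is idempotent and $a_1\to a_2\equiv\neg(a_1,\Theta)$, or $a_1\equiv\neg\Theta'$ and $a_1\to a_2\equiv\Theta\to\neg\neg\Theta'$ is idempotent.
\end{proof}

An antecedent $p$ cannot be permuted freely, but no formula needs more than two such antecedents. Let $Y_0\deq\{t\}\cup\{g(\neg\Delta):\Delta\text{ a list}\}$.

\begin{lemma}\label{lem:nf}
Let $y\in Y_0$.
\begin{enumerate}
\item $g(\Delta\to g(\Gamma\to y))\equiv g(\Delta\to\Gamma\to y)$.
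\item If $g(y)\in F$, then $g(\Gamma\to y)\equiv\Gamma\to y$.
\end{enumerate}
Moreover, every formula $g(a)$ is equivalent to $y$ or to $g(\Gamma\to y)$, for some $y\in Y_0$ and some $\Gamma$.
\end{lemma}

\begin{proof}
Put $b=\Gamma\to y$. The formulas $y$ and $b$ are idempotent. Since $y$ has antecedent $p$, we have $g(y)\leq y$ by (E3), and so $g(b)\leq\Gamma\to g(y)\leq b$. This gives the inequalities from left to right in (1) and (2).

For the converse in (1), let $c=g(\Delta\to b)$. From $b\leq 1_b\leq 1_{g(b)}$ we get $g(b)\leq b\to g(b)$. Using Lemma~\ref{lem:basic}(2), then this inequality, Lemma~\ref{lem:basic}(4) and (E5), we obtain
\begin{align*}
c&\leq\Delta\to g(b)\leq\Delta\to b\to g(b)\\
&\leq(\Delta\to b)\to\Delta\to g(b)\leq c\to g(\Delta\to g(b)).
\end{align*}
Contraction yields $c\leq g(\Delta\to g(b))$. For the converse in (2), we have $p\leq y\leq 1_y\leq 1_b$. So $p\to b\to b\in F$, and $b\leq g(b)$ by (E4).

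The last claim follows by induction on $a$. If $a=p$ or $a=\Delta\to p$, then $g(a)\in Y_0$. If $a=\Delta\to g(a')$, apply the inductive hypothesis to $g(a')$, and then (1) if necessary.
\end{proof}

\subsection{Subdirectly irreducible quotients}
We can now show that the results of Section~\ref{sec:critical} apply to all critical filters.

\begin{lemma}\label{lem:narrow}
With $G$ and $n$ as in Lemma~\ref{lem:si}, we have $|\Fm/G|\leq 2^{6n+4}$. Hence every critical filter is narrow.
\end{lemma}

\begin{proof}
We work modulo $G$. Take $A$ from Lemma~\ref{lem:si} and put
$$
A'\deq A\cup\{t\}\cup g(A),\qquad A''\deq A\cup\{t\}\cup g(A').
$$
Then $A'\subseteq A''$, and $A''$ has at most $6n+2$ elements.

First, $Y_0\subseteq A'$. Indeed, if neither $\neg\Delta$ nor $g(\neg\Delta)$ is in $A$, then $\Delta\subseteq G$ and $g(\neg\Delta)\in G$, so $t\leq g(\neg\Delta)\leq g(f)\leq t$. Next, for $y\in Y_0$ the formula $\Gamma\to y$ lies in $A$ or is equivalent to $y$, so it lies in $A'$. By Lemma~\ref{lem:nf}, every $g(a)$ therefore lies in $A''$. As $g(a)$ is idempotent, Lemma~\ref{lem:si} shows that every $\Gamma\to g(a)$ lies in $A''$ as well.

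Let $I$ consist of the idempotent members of $A''$ and the formulas $\neg c$ for the remaining $c\in A''$. By Lemma~\ref{lem:dich} and~\eqref{eq:dn}, each such $\neg c$ is idempotent, and $c\equiv\neg\neg c$. Put $J\deq\{\neg\Theta,\neg\neg\Theta:\Theta\subseteq I\}$, so that $A''\subseteq I\cup J$. We show by induction on formulas that $S=I\cup J$.

It remains to consider $\Gamma\to p\equiv\neg\Gamma\notin A$, where $\Gamma\subseteq I\cup J$ by the inductive hypothesis. Suppose some member of $\Gamma$ is $\neg\Theta$ with $\Theta\subseteq I$, and let $\Gamma'$ list the other members. Then $\neg\Gamma\equiv\Gamma'\to\neg\neg\Theta\equiv\neg\neg\Theta$ by Lemma~\ref{lem:si}. Otherwise each member of $\Gamma$ lies in $I$ or is $\neg\neg\Theta$ with $\Theta\subseteq I$, and $\neg\Gamma\in J$ by~\eqref{eq:dn}.

Repetitions in $\Theta\subseteq I$ do not affect $\neg\Theta$. Counting also $p$, we get $|\Fm/G|\leq 1+|I|+2\cdot 2^{|I|}\leq 2^{6n+4}$. Finally, if $F$ is critical and $G\in\Max_F(d)$, then $n\leq|\Fm/F[d]|<\infty$. So $\Max_F(d)$ is finite by Lemma~\ref{lem:zorn}.
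\end{proof}

\begin{theorem}\label{thm:reduction}
Modulo a critical filter $F$, the formula $f$ is not idempotent and the set $N_f$ is infinite.
\end{theorem}

\begin{proof}
We first find a finite set $Y$ of idempotents such that
\begin{equation}\label{eq:cover}
S=H_f\cup\bigcup_{y\in Y}H_y.
\end{equation}
If $g(f)\in F$, then $p\equiv f$ and $S=H_f$. Otherwise $Y_0$ is finite by Lemma~\ref{lem:trace}(2). Let $Y$ consist of $Y_0$ and all $g(\Gamma\to y)$ with $y\in Y_0$ and $g(y)\notin F$. This set is finite by the same lemma. By Lemma~\ref{lem:nf}, every $g(a)$ lies in $Y$ or in $H_y$ for some $y\in Y_0$, and~\eqref{eq:cover} follows.

Applying Theorem~\ref{thm:heads} to $Y\cup\{f\}$ and to $Y$, we see that $f$ is not idempotent and that $H_f$ is infinite.

For any strict $c$, either $c$ or $\neg c$ is idempotent by Lemma~\ref{lem:dich}. In both cases $\neg(c,c,c)\equiv\neg(c,c)$ by Lemma~\ref{lem:idem}(4). So, if $N_f$ were finite, then $\{\neg\Gamma:\Gamma\subseteq N_f\}$ would be finite, and by Lemma~\ref{lem:NtoH} so would $H_f$.
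\end{proof}

\section{The finiteness theorem}\label{sec:main}

We fix a critical filter $F$ and show that the two conclusions of Theorem~\ref{thm:reduction} are incompatible. Put
$$
u\deq f\to f,\qquad z_1\deq u\to t,\qquad z_2\deq p\to f.
$$
Let $F_0\deq F$, and for $i\in\{1,2\}$ let $F_i\deq F[z_i]$ and $s_i\deq 1_{z_i}$. Since $t\leq u$ and $f\leq p$, we have $u\equiv t$ modulo $F_1$ and $p\equiv f$ modulo $F_2$. It follows that $F_1\subseteq F_2$, and that $u$, $z_i$ and $s_i$ are all equivalent to $t$ modulo $F_i$. For $i\in\{1,2\}$ define
$$
D_i\deq\{a\in S: a\equiv_{F_i}t\},\qquad P_i\deq\{a\in D_i: s_i\leq 1_a\}.
$$
Then $D_1\subseteq D_2$ and $z_i,s_i\in P_i$. Item (3) below says that the ordinary deduction theorem holds on $P_i$.

\begin{lemma}\label{lem:P}
Let $i\in\{1,2\}$, $a\in P_i$, $b\in D_i$ and $\Gamma\subseteq D_i$.
\begin{enumerate}
\item If $\Delta\leq_{F_i}t$, then $\Delta\leq s_i$. In particular, $\Gamma\leq s_i$.
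\item The formula $a$ is idempotent, and $a\to b$, $b\to a$ and $\neg\neg(a,\Gamma)$ are in $P_i$.
\item For every filter $G\supseteq F$, we have $\Gamma\leq_G a$ if and only if $a\in G[\Gamma]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Delta\leq_{F_i}t$, then $\Delta,z_i\leq z_i$ modulo $F[z_i]$, and absorption gives (1). For (2), we have $a\leq s_i\leq 1_a$. The three listed formulas are equivalent to $t$ modulo $F_i$ and contain $a$ as a subformula, so they are in $P_i$. For the nontrivial direction of (3), let $a\in G[\Gamma]$. Then $\Gamma\leq s_i\leq 1_a\leq a$ modulo $G[\Gamma]$, and absorption applies.
\end{proof}

On $P_i$ the operation $\neg\neg$ behaves like a nucleus, so the next lemma is akin to the local finiteness theorem of~\cite{BBCGGJ21}. We prove it directly.

\begin{lemma}\label{lem:closure}
Let $i\in\{1,2\}$. Every finite $Z\subseteq P_i$ is contained in a finite $Q\subseteq P_i$ such that
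\begin{enumerate}
\item $b\to a\in Q$ for all $b\in D_i$ and $a\in Q$,
\item $\neg\neg\Theta\in Q$ for all nonempty $\Theta\subseteq Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:P}(3), members $a,a'$ of $P_i$ with $F[a]=F[a']$ are equivalent. For $y\in P_i$ let $L_y\deq\{\Gamma\to y:\Gamma\subseteq D_i\}$, a subset of $P_i$. If $y\notin F$, then $L_y\subseteq C_y$ is finite. If $y\in F$, then $L_y\subseteq F$ by Lemma~\ref{lem:P}(3), so $L_y$ has one element. Put
$$
M_0\deq\bigcup_{y\in Z}L_y,\qquad M\deq M_0\cup\bigcup_{y\in M_0}L_{\neg\neg y}.
$$
The set $M\subseteq P_i$ is finite, contains $Z$, and is closed under $a\mapsto b\to a$ for $b\in D_i$. It is also closed under $a\mapsto\neg\neg a$, because $\Gamma\to\neg\neg y=\neg(\Gamma,\neg y)$ is equivalent to its double negation. Let
$$
Q\deq\{a\in P_i: F[a]=F[\Gamma]\text{ for some }\Gamma\subseteq M\}.
$$
This set is finite and contains $M$.

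For (1), let $F[a]=F[c_1,\dots,c_k]$ with all $c_j\in M$. By Lemma~\ref{lem:P}(3), for each filter $G\supseteq F$ we have
\begin{align*}
b\to a\in G&\iff a\in G[b]\iff c_1,\dots,c_k\in G[b]\\
&\iff b\to c_1,\dots,b\to c_k\in G.
\end{align*}
Hence $F[b\to a]=F[b\to c_1,\dots,b\to c_k]$, and $b\to a\in Q$.

For (2), note that $\neg\neg\Theta\in P_i$. Choose $\Gamma=(c_1,\dots,c_k)\subseteq M$ with $F[\Theta]=F[\Gamma]$, and put $\Gamma^*=(\neg\neg c_1,\dots,\neg\neg c_k)\subseteq M$. By Lemma~\ref{lem:P}(3) we have $\Theta\leq c_j$, so $\neg c_j\leq\neg\Theta$ and $\neg\neg\Theta\leq\neg\neg c_j$ for each $j$. On the other hand, $\neg\neg\Theta\in F[\Theta]=F[\Gamma]$, so the same lemma gives $\Gamma\leq\neg\neg\Theta$. Thus $\neg\Theta\leq\neg\Gamma\equiv\neg\Gamma^*$ by~\eqref{eq:dn}, that is, $\Gamma^*\leq\neg\neg\Theta$. We conclude that $F[\neg\neg\Theta]=F[\Gamma^*]$.
\end{proof}

\begin{lemma}\label{lem:Z}
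The set $\{g(\neg\Gamma):\Gamma\subseteq D_2\}$ is a finite subset of $P_2$.
\end{lemma}

\begin{proof}
Let $a=g(\neg\Gamma)$ with $\Gamma\subseteq D_2$. Modulo $F_2$ we have $a\equiv g(f)\equiv t$, so $a\in D_2$. This gives finiteness if $z_2\in F$, and otherwise Lemma~\ref{lem:trace}(2) does.

Since $a\leq\Gamma\to z_2$, we have $s_2\equiv t$ modulo $F[a,\Gamma]$. Hence $s_2,\neg\Gamma,\Gamma\leq f$ modulo $F[a,\Gamma]$, and by absorption modulo $F[a]$. So $s_2\leq 1_{\neg\Gamma}\leq 1_a$ modulo $F[a]$. Absorption applied to $s_2,a\leq a$ now gives $s_2\leq 1_a$ modulo $F$.
\end{proof}

We build a finite set of idempotents in three layers. Let $Q_0\deq\{t,u\}$. Let $Q_1\subseteq P_1$ and then $Q_2\subseteq P_2$ be obtained by Lemma~\ref{lem:closure} from
\begin{align*}
Z_1&\deq\{s_1\to b,\ \neg\neg(s_1,b): b\in Q_0\}\cup\{z_1\},\\
Z_2&\deq\{s_2\to b,\ \neg\neg(s_2,b): b\in Q_0\cup Q_1\}\cup\{g(\neg\Gamma):\Gamma\subseteq D_2\}.
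\end{align*}
Put $Q\deq Q_0\cup Q_1\cup Q_2$, a subset of $D_2$. The \emph{level} of a list $\Theta\subseteq Q$ is the largest $i$ such that $\Theta$ has a member in $Q_i$, and the empty list has level $0$. As $t\to f\equiv f\equiv u\to f$, we have
\begin{equation}\label{eq:level}
\neg\Theta\equiv_{F_i}f\quad\text{for every $\Theta\subseteq Q$ of level $i$.}
\end{equation}

\begin{lemma}\label{lem:Q}
The set $Q$ is closed under $\to$, and contains $g(\neg\Theta)$ and $\neg\neg\Theta$ for every $\Theta\subseteq Q$.
\end{lemma}

\begin{proof}
If $a\in Q_i$ with $i>0$, then $s_i,a\leq a$ and $s_i\in F$. By Lemma~\ref{lem:basic}(3),
\begin{equation}\label{eq:pad}
a\to c\equiv a\to s_i\to c\quad\text{for every $c$.}
\end{equation}
Let $a\in Q_i$ and $b\in Q_j$. The case $i=j=0$ is covered by $t\to b\equiv b$, $u\to u\equiv u$ and $u\to t=z_1$. If $i\leq j$ and $j>0$, then $a\in D_j$, so $a\to b\in Q_j$. If $i>j$, then $s_i\to b\in Z_i$, so $a\to b\in Q_i$ by~\eqref{eq:pad}.

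Now let $\Theta\subseteq Q$ have level $i$. We have $g(\neg\Theta)\in Z_2$. If $i=0$, then $\neg\neg\Theta\equiv u$ by~\eqref{eq:level}. If $i>0$, then by~\eqref{eq:pad} we can add copies of $s_i$ to $\Theta$ without changing $\neg\Theta$. Add one for each member $b$ outside $Q_i$, and use~\eqref{eq:dn} to replace the pair $s_i,b$ by $\neg\neg(s_i,b)\in Z_i$. The resulting list is nonempty and contained in $Q_i$, so $\neg\neg\Theta\in Q_i$.
\end{proof}

\begin{lemma}\label{lem:Nf}
If $f$ is not idempotent, then $N_f\subseteq Q\cup\{\neg\Theta:\Theta\subseteq Q\}$. In particular, $N_f$ is finite.
\end{lemma}

\begin{proof}
We start with an observation. Let $a\in N_f$, let $b$ be an idempotent with $1_b\leq 1_a$, and suppose $a\leq_G f\to b$ for a filter $G\supseteq F$. Then $f$ is idempotent modulo $G$. Indeed, modulo $G$ we have $f,a\leq b\leq 1_b\leq 1_a$, so $f,a,a\leq a$. By contraction $f\leq_G 1_a$, and as $a\in N_f$ we get $f\equiv_G 1_a$.

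We prove the inclusion by induction on $a=a_1\to a_2\in N_f$. The strict formulas among $a_1,a_2$ lie in $N_f$, so the inductive hypothesis applies to them. If $a_1$ is strict and $a_2=p$, we replace $a_2$ by $f$. Thus $a$ is equivalent to one of
$$
t,\quad g(\neg\Theta),\quad b\to b',\quad b\to\neg\Theta,\quad\neg\Theta\to\neg\Theta',\quad g(b),\quad\neg\Theta\to b,
$$
with $b,b'\in Q$ and $\Theta,\Theta'\subseteq Q$. The first three lie in $Q$ by Lemma~\ref{lem:Q}. The fourth is $\neg(b,\Theta)$. The fifth is equivalent to $\Theta'\to\neg\neg\Theta$, which lies in $Q$. We show that the last two cannot occur.

If $a\equiv g(b)$, then $a\leq f\to b$. By the observation $f$ is idempotent, contrary to the assumption.

Suppose $a\equiv\neg\Theta\to b$, with $\Theta$ of level $i$. By~\eqref{eq:level} and the observation, $f$ is idempotent modulo $F_i$. Hence $i>0$, and $f\leq u\equiv t$ modulo $F_i$. By Lemma~\ref{lem:P}(1), $f\leq s_i$. But $\Theta$ has a member $e\in P_i$, so $s_i\leq 1_e\leq 1_a\leq f$. Thus $f\equiv s_i$ is idempotent, again a contradiction.

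Finiteness follows since $Q$ is a finite set of idempotents.
\end{proof}

\begin{theorem}[Finiteness]\label{thm:main}
The logic $\lgc{E}$ has only finitely many pairwise non-equivalent formulas in one variable.
\end{theorem}

\begin{proof}
Otherwise, by Lemma~\ref{lem:zorn}, the filter of theorems is contained in a critical filter. Modulo that filter, Theorem~\ref{thm:reduction} contradicts Lemma~\ref{lem:Nf}.
\end{proof}

\begin{cor}
The one-variable fragment of\/ $\lgc{E}$ is recognised by a finite tree automaton, and so is decidable in linear time. The extensions of\/ $\lgc{E}$ have only finitely many distinct one-variable fragments.
\end{cor}

\begin{proof}
Let $T$ be the filter of theorems. The finite algebra $\Fm/T$, with the classes of theorems as accepting states, is the required automaton. The one-variable fragment of any extension is a union of classes of $\equiv_T$.
\end{proof}

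\section{Examples and applications}\label{sec:appl}

\subsection{A lower bound}
Since $\lgc{E}$ is decidable~\cite{Kri59}, its one-variable formulas could in principle be listed by closing $\{p\}$ under $\to$ until nothing new appears. The list is too long for this to be done in practice.

\begin{theorem}\label{thm:lower}
The logic $\lgc{E}$ has more than $2^{127}$ pairwise non-equivalent formulas in one variable.
\end{theorem}

\begin{proof}
We use a variant of the semantics of Urquhart~\cite{Urq72}. On the chain $\{0,1,2,3\}$ let $x\cdot y$ be $0$ if $x=0$ or $y=0$, and $\max\{x,y\}$ otherwise. This is an idempotent commutative monoid with unit $1$ and residual
$$
x\supset y=\begin{cases}3&\text{if }x=0,\\ y&\text{if }0<x\leq y,\\ 0&\text{if }x>y.\end{cases}
$$
Given a finite preordered set $W$ and values $v(p,w)$ for $w\in W$, put
$$
v(a\to b,w)\deq\min\{v(a,w')\supset v(b,w'): w'\geq w\}.
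$$
For strict $c$ the function $v(c)$ on $W$ is monotone. The monotone functions include the constant $1$ and are closed under products. For monotone $\varphi$ we have $\varphi\leq v(a\to b)$ if and only if $\varphi\cdot v(a)\leq v(b)$. It follows that (E1)--(E4) have value at least $1$ everywhere, and modus ponens preserves this property. Hence equivalent formulas have the same values.

Our model will have a greatest point $o$, with $v(p,o)=2$. All formulas have value $2$ at $o$, so strict formulas have values at most $2$ everywhere. We say that a strict formula \emph{holds} at $w$ if its value there is not $0$.

Suppose that $L$ is a set of minimal clusters, and that a strict formula $e$ has value $0$ on these clusters and $2$ elsewhere. For strict $a,b$, the formulas $a\to e$ and $a\to b\to e$ hold outside $L$. On $L$, the first holds exactly where $a$ fails, and the second exactly where $a$ or $b$ fails. So the subsets of $L$ defined by strict formulas form a Boolean algebra. In particular:
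\begin{itemize}
\item[$(*)$] if strict formulas separate the members of $L$, they define all subsets of $L$.
\end{itemize}

We build $W$ downwards in three steps. Adding points below does not change values at the old points. In the first two steps $p$ omits the value $1$, so all formulas do, and $\to$ acts on strict formulas as intuitionistic implication. At these points, $f$ holds at $w$ if and only if $p$ omits the value $0$ on $\{w':w'\geq w\}$. For strict $a$, the formula $g(a)$ holds at $w$ if and only if $p$ omits the value $3$ on that set and $a$ holds at all its points where $p$ has value $2$.

\emph{Step 1.} Let $W_0$ consist of a chain $\gamma<\alpha<o$ and a cluster $\{\beta,\beta'\}$ below $o$, incomparable with $\alpha$ and $\gamma$. Let $p$ have value $0$ at $\alpha,\beta$ and value $2$ at $o,\beta',\gamma$. With $z=g(f)$, the six nonempty upsets of $W_0$ are defined as follows:
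$$
\begin{array}{c|c|c|c|c|c}
f&z&\neg z&\neg\neg z&\neg\neg z\to z&t\\\hline
\{o\}&\{o,\alpha\}&\{o,\beta,\beta'\}&\{o,\alpha,\gamma\}&\{o,\alpha,\beta,\beta'\}&W_0
\end{array}
$$

\emph{Step 2.} For each of these upsets $U$ add a point $w_U$, where $p$ has value $3$, whose set of proper successors is $U$. Add also a two-point cluster $\kappa$, where $p$ has values $0$ and $3$, whose only proper successor is $o$. Let $L_1$ be the set of the seven new clusters, and $W_1$ the resulting model.

The formula $e_1=g(t)$ has value $0$ on $L_1$ and $2$ on $W_0$. For strict $a$, the formula $e_1\to a$ holds at $w_U$ if and only if $a$ holds throughout $U$, and it always holds on $\kappa$. This separates all pairs in $L_1$ except $w_{\{o\}}$ and $\kappa$, and these are separated by $f$. By $(*)$, for each $\xi\in L_1$ some strict $a_\xi$ defines the subset $\{\xi\}$ of $L_1$. Then $a_\xi\to e_1$ fails on $\xi$ and holds on the rest of $W_1$.

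\emph{Step 3.} For each nonempty $B\subseteq L_1$ add a point $x_B$, where $p$ has value $1$, whose proper successors form the upset generated by the clusters in $B$. Let $L_2$ be the set of these $127$ points.

By monotonicity $e_1$ has value $0$ on $L_2$, so $1_{e_1}$ has value $2$ everywhere. The formula $t$ has value $1$ on $L_2$ and $2$ on $W_1$. Hence $e_2=1_{e_1}\to t$ has value $0$ on $L_2$ and $2$ on $W_1$. Now $e_2\to a_\xi\to e_1$ fails at $x_B$ if and only if $\xi\in B$, so the points of $L_2$ are separated.

By $(*)$ there are at least $2^{127}$ non-equivalent strict formulas. The variable $p$ takes the value $3$, so it is equivalent to none of them.
\end{proof}

\subsection{Diego's theorem with mingle}
The logic $\lgc{R}$ is obtained by dropping the restriction in (E4), and $\lgc{RMO}$ by further adding the \emph{mingle} axiom $a\to a\to a$. This axiom is an instance of weakening, so $\lgc{RMO}$ is contained in intuitionistic implicational logic, and the next result extends Diego's theorem. The closest result we know is that of Raftery~\cite{Raf07}, who proved local finiteness for \emph{representable} idempotent commutative residuated lattices. In the implicational language no representability assumption is needed.

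\begin{theorem}\label{thm:mingle}
For every finite $X$, the logic $\lgc{RMO}$ has only finitely many pairwise non-equivalent formulas over $X$.
\end{theorem}

\begin{proof}
The theorems of $\lgc{RMO}$ over $X$ form a filter $T$. Modulo $T$, every strict formula is idempotent, and each variable $q$ is equivalent to the strict formula $1_q\to q$. Hence every formula is equivalent to some $\Gamma\to y$ with $y\in Y\deq\{1_q\to q: q\in X\}$.

Suppose $\Fm/T$ is infinite, and take a critical $F\supseteq T$. For $d\in S\smallsetminus F$ and $G\in\Max_F(d)$, Lemma~\ref{lem:si} gives
$$
|\Fm/G|\leq 2\,|\Fm/F[d]|+|X|.
$$
So $F$ is narrow by Lemma~\ref{lem:zorn}. But $S=\bigcup_{y\in Y}H_y$, contradicting Theorem~\ref{thm:heads}.
\end{proof}

\end{document}
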